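\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\At}{\mathsf{At}}
\newcommand{\Ag}{\mathit{Ag}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\Sem}[1]{\llbracket #1\rrbracket}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\ET}{\textsc{ExpTime}}

\title{Reducing the Alternating-Time $\mu$-Calculus With Disjunctive
Explicit Strategies to the Modal $\mu$-Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The alternating-time $\mu$-calculus with disjunctive explicit strategies
(AMCDES) describes what a coalition can achieve when some of its opponents are
confined to a list of named moves. Humml, Schr\"oder, and Pattinson have shown
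that its satisfiability problem is \ET-complete, using coalgebraic logic and a
set-valued form of first-order resolution. We give a short proof of this
theorem by an explicit polynomial translation into the ordinary modal
$\mu$-calculus. The translation treats the witness of each coalition modality
as one more named move. Its correctness rests on positional strategies in one
direction, and on addition modulo the number of states in the other. Variants
of the translation cover the case where the set of agents is part of the input
and, for a fixed set of agents, disjunction in grand coalition modalities,
which the original theorem excludes.
\end{abstract}

\section{Introduction}

The \emph{alternating-time $\mu$-calculus} (AMC)~\cite{AHK02} combines fixpoint
operators with modalities stating that a coalition of agents can force the next
state of a game to have a given property. In the \emph{AMCDES} of Humml,
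Schr\"oder, and Pattinson~\cite{GSP21,HSP23}, such a statement can be made
conditional: $[C,O]\phi$ says that the coalition~$C$ has a single joint move
that forces~$\phi$ as long as certain other agents choose from the set~$O$ of
named joint moves. This builds on ATL with explicit strategies~\cite{WHW07},
where $O$ is a singleton.

The main theorem of~\cite{HSP23} states that satisfiability in the AMCDES is
\ET-complete. It is derived from a general result on coalgebraic
$\mu$-calculi~\cite{CKP11}, which calls for a complete set of one-step tableau
rules. To prove their rules complete, the authors develop a resolution calculus
with set-valued literals, establish its completeness through Herbrand models,
analyse the possible refutations, and recover finite games by means of
equationally complete algebras.

We show that one can instead translate the AMCDES into the modal
$\mu$-calculus. There are two ideas. First, a formula needs only a few moves
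per agent: the named ones, and one witness for each occurrence of a modality
$[C,O]$. We take tuples of such moves as the labels of a transition system.
Second, the nondeterminism of a transition system is easily hidden in a game.
Every agent plays a number along with its move, and the sum of these numbers
selects the successor. Any one unconstrained agent can then bring about any
successor. The only dual modalities $\dia{C,O}$ that leave no agent
unconstrained are grand coalition modalities, and these can be eliminated
beforehand.

For the upper bound we import only classical facts about the modal
$\mu$-calculus: its complexity, its finite model property, and the existence of
positional strategies in its evaluation game. We use no result
of~\cite{GSP21,HSP23} and no result on coalgebraic or alternating-time logics.

\subparagraph*{Related Work}
The only earlier proof of the theorem that we know of is the one just
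described, and our ingredients have antecedents there. Witnesses of modalities
appear in~\cite{HSP23} as Skolem constants, and moves are coloured with
elements of a finite abelian group, there in order to imitate the occurs check
of unification. The appendix of~\cite{HSP23} also contains a short construction
with nondeterministic outcomes for the plain AMC without grand coalition
modalities. Selecting an outcome by a modular sum goes back at least to Pauly's
representation theorem for coalition logic~\cite{Pauly02}, and such sums are
familiar from completeness proofs for ATL~\cite{GD06}. Schewe and
Finkbeiner~\cite{SF06} prove the \ET{} bound for the AMC with automata over
concurrent game structures; the idea of bounding the number of moves by way of
memoryless strategies comes from that line of work. Our Lemma~\ref{lem:witness}
is a form of the selection property of fixpoint terms~\cite{AN01}, and its
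proof uses the standard simulation of a monotone modality by two relational
ones~\cite{KW99}. What we add is the translation, together with the observation
that these simple devices suffice in the presence of strategy disjunction.

\subparagraph*{Organization}
Section~\ref{sec:logic} recalls the AMCDES, and Section~\ref{sec:prelim} the
facts we need about the modal $\mu$-calculus. Section~\ref{sec:sat} proves the
theorem. The appendices contain the two extensions mentioned in the abstract;
the main proof does not depend on them.

\section{AMC With Disjunctive Explicit Strategies}\label{sec:logic}

As in~\cite{HSP23}, we fix a non-empty set $\At$ of atoms, a supply of
variables, a finite non-empty set~$\Sigma$ of \emph{agents}, and a set $M_j$ of
\emph{explicit moves} for each agent~$j$. Subsets of $\Sigma$ are called
\emph{coalitions}. For a coalition $C$ and a family $(X_j)_{j\in\Sigma}$ of
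sets, we put $\overline C=\Sigma\setminus C$ and $X_C=\prod_{j\in C}X_j$. We
write $x|_C$ for the restriction of a tuple~$x$ to~$C$.

\begin{defn}
The formulae of the \emph{AMCDES} are generated by
\[
\phi,\psi::=p\mid\neg p\mid x\mid\top\mid\bot\mid\phi\land\psi\mid
\phi\lor\psi\mid[C,O]\phi\mid\dia{C,O}\phi\mid\mu x.\,\phi\mid\nu x.\,\phi .
\]
Here $p$ is an atom, $x$ a variable, $C$ a coalition, and $O\subseteq M_D$ an
explicitly listed set, for a coalition $D=\Ag(O)$ disjoint from~$C$. We call
$[C,O]$ a \emph{box} and $\dia{C,O}$ a \emph{diamond}. A modality is
\emph{grand} if $C\cup\Ag(O)=\Sigma$, and in this case $|O|=1$ is required. We
write $|\phi|$ for the length of~$\phi$, including the descriptions of its
modalities.
\end{defn}

\begin{defn}
A \emph{concurrent game structure with explicit strategies} (CGSES) has a
finite set $W$ of states and, for each $w\in W$,
\begin{itemize}
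\item a set of atoms true at $w$,
\item a finite non-empty set $A^w_j$ of \emph{moves} and an interpretation
  $\iota^w_j\colon M_j\to A^w_j$ for each agent~$j$, and
\item an \emph{outcome function} $f^w\colon A^w_\Sigma\to W$.
\end{itemize}
\end{defn}

We apply $\iota^w$ to tuples componentwise. The outcomes that remain possible
when $C$ plays $e\in A^w_C$ and $\Ag(O)$ keeps to $O$ form the set
\[
\out^w(e,O)=\{f^w(m)\mid m\in A^w_\Sigma,\ m|_C=e,\
m|_{\Ag(O)}\in\iota^w[O]\}.
\]
Boolean connectives and fixpoints have their usual meaning. Under a valuation
$\sigma$ of the variables, the modalities are interpreted by
\begin{align*}
\Sem{[C,O]\phi}^\sigma&=\{w\mid\exists e\in A^w_C.\
  \out^w(e,O)\subseteq\Sem{\phi}^\sigma\},\\
\Sem{\dia{C,O}\phi}^\sigma&=\{w\mid\forall e\in A^w_C.\
  \out^w(e,O)\cap\Sem{\phi}^\sigma\neq\emptyset\}.
\end{align*}
A formula is \emph{satisfiable} if it holds at some state of some CGSES. Free
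variables can be treated as additional atoms, so we consider only closed input
formulae. We do not assume that fixpoint variables are guarded.

\begin{lemma}[Grand diamonds are boxes]\label{lem:grand}
If $\dia{C,\{o\}}$ is grand, then $\dia{C,\{o\}}\phi$ is equivalent to
$[\emptyset,\{o\}]\phi$.
\end{lemma}
\begin{proof}
Both hold at $w$ iff $f^w(e,\iota^w(o))$ satisfies $\phi$ for all
$e\in A^w_C$.
\end{proof}

\section{Preliminaries: The Modal \texorpdfstring{$\mu$}{mu}-Calculus}
\label{sec:prelim}

The modal $\mu$-calculus over a finite set $L$ of labels has the same grammar
as above, but with modalities $[a]$ and $\dia a$ for $a\in L$. These quantify
over the $a$-successors of a state in a labelled transition system (LTS). An
LTS is \emph{serial} if every state has an $a$-successor for every $a\in L$. A
formula is \emph{clean} if each variable is bound by at most one subformula,
which may occur several times. Its \emph{size} is the number of its distinct
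subformulae; that is, formulae are represented as dags (see~\cite{KMV20}).

\begin{theorem}[Satisfiability~\cite{EJ99,Kozen88}]\label{thm:mu}
Satisfiability of closed clean formulae of the modal $\mu$-calculus is
decidable in time $2^{\mathrm{poly}(N)}$, where $N$ is the size of the formula.
Every satisfiable formula is satisfiable in a finite LTS.
\end{theorem}

For treatments that include unguarded formulae, see~\cite{Wilke01,FL13}. The
theorem also lets us decide satisfiability in finite \emph{serial} LTSs:
conjoin $\nu z.\bigwedge_{a\in L}(\dia a\top\land[a]z)$, and restrict any model
to its reachable part.

The \emph{evaluation game} for a closed clean formula $\phi$ on an LTS is
played on pairs of a state and a subformula. Eloise chooses at disjunctions and
at modalities $\dia a$, and Abelard chooses at conjunctions and at modalities
$[a]$. Eloise wins a finite play if it ends in a true literal or in $\top$, or
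if Abelard is stuck. She wins an infinite play if the outermost variable that
is unfolded infinitely often is bound by~$\nu$. A strategy is \emph{positional}
if its choices depend only on the current pair.

\begin{theorem}[Positional strategies~\cite{SE89,EJ91}; see~\cite{BW18}]
\label{thm:pos}
The formula $\phi$ holds at $w$ iff Eloise has a positional winning strategy
from $(w,\phi)$.
\end{theorem}

Our translations replace modalities and leave the rest of a formula intact, so
they can be verified one modality at a time. To make this precise, let $\chi$
be a closed formula whose occurrences of modalities are numbered $1,\dots,n$,
and let $W$ be a finite set with an interpretation of the atoms. A
\emph{reading} of $\chi$ on $W$ is a tuple $h=(h_1,\dots,h_n)$ of monotone maps
on the powerset of~$W$. We write $\Sem\chi_h$ for the extension of $\chi$ when
its $i$-th modality is interpreted by~$h_i$.

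\begin{lemma}[Comparison]\label{lem:compare}
Let $h$ and $h'$ be readings on $W$ and on $W'\supseteq W$, respectively, with
the same interpretation of atoms on~$W$. If
$h_i(Y\cap W)\subseteq h'_i(Y)\cap W$ for all $i$ and all $Y\subseteq W'$, then
$\Sem\chi_h\subseteq\Sem\chi_{h'}\cap W$. The same holds with both of these
inclusions reversed.
\end{lemma}
\begin{proof}
By induction on occurrences of subformulae $\psi$, we have
$\Sem\psi^\sigma_h\subseteq\Sem\psi^{\sigma'}_{h'}\cap W$ whenever
$\sigma(x)\subseteq\sigma'(x)\cap W$ for all~$x$. The modal step uses
monotonicity of $h_i$ and the hypothesis. For fixpoints, compute both sides by
iteration: the inclusion holds at the start, and each round preserves it by the
induction hypothesis. The proof for the reversed inclusions is identical.
\end{proof}

\section{AMCDES Satisfiability}\label{sec:sat}

Fix a closed AMCDES formula $\chi$ with its bound variables renamed apart. By
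Lemma~\ref{lem:grand}, we may assume that \emph{$\chi$ contains no grand
diamonds}. Number the occurrences of modalities in $\chi$ by $1,\dots,n$. Let
$C_i,O_i$ be the parameters of the $i$-th one, and put $D_i=\Ag(O_i)$. We refer
to $i$ itself as a box or a diamond.

Let $N_j$ be the set of explicit moves of agent $j$ that occur in $\chi$. The
\emph{signals} of $j$ are the elements of the disjoint union
\[
S_j=N_j\uplus\{1,\dots,n\}\uplus\{*\}.
\]
Informally, the signal $i$ means that $j$ plays its part of the witness for
box~$i$, and $*$ stands for an unspecified move. Elements of $S_\Sigma$ are
called \emph{profiles}. For $t\in S_{C_i}$, put
\[
P_i(t)=\{s\in S_\Sigma\mid s|_{C_i}=t,\ s|_{D_i}\in O_i\},
\qquad\text{and let}\qquad P_i=P_i(i,\dots,i).
\]

\begin{defn}[Translation]
The formula $\chi^\flat$ of the modal $\mu$-calculus, with profiles as labels,
arises from $\chi$ by replacing the $i$-th modality as follows, for each~$i$:
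\[
[C_i,O_i]\,\psi\ \mapsto\ \bigwedge_{s\in P_i}[s]\psi,
\qquad\qquad
\dia{C_i,O_i}\,\psi\ \mapsto\
\bigwedge_{t\in S_{C_i}}\ \bigvee_{s\in P_i(t)}\dia s\psi .
\]
\end{defn}

For instance, with two agents, the formula $[\{1\},\{a,b\}]p$ becomes
$[(1,a)]p\land[(1,b)]p$. The first agent sends the same signal in both
conjuncts, which reflects that one move has to work against both $a$ and~$b$.

In a finite LTS, the right-hand sides above define a reading of~$\chi$, under
which $\chi$ has the extension of~$\chi^\flat$. We can therefore prove the
translation correct using Lemma~\ref{lem:compare}.

\begin{lemma}[From transition systems to games]\label{lem:togame}
If $\chi^\flat$ is satisfiable in a finite serial LTS, then $\chi$ is
satisfiable.
\end{lemma}
\begin{proof}
Identify the set $W$ of states of the LTS with the group
$\mathbb Z/|W|\mathbb Z$. We define a CGSES with the same states and atoms. Put
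$A^w_j=S_j\times W$. Interpret $a\in N_j$ as $(a,0)$, and all other explicit
moves as $(*,0)$. A joint move of $\Sigma$ is thus a pair of a profile $s$ and
a tuple $u\in W^\Sigma$, and we put
\[
f^w(s,u)=
\begin{cases}
\sum_{j\in\Sigma}u_j&\text{if this sum is an $s$-successor of $w$,}\\
\text{some $s$-successor of $w$}&\text{otherwise.}
\end{cases}
\]
By Lemma~\ref{lem:compare}, it suffices to show that if the translation of
modality $i$ holds at $w$ for an argument $Y\subseteq W$, then so does the
modality itself.

\emph{Boxes.} Let every agent in $C_i$ play $(i,0)$. If $D_i$ keeps to $O_i$,
then the resulting profile $s$ is in $P_i$. The outcome is an $s$-successor of
$w$, and hence in~$Y$.

\emph{Diamonds.} Let $e$ be a joint move of $C_i$, with signals
$t\in S_{C_i}$. By assumption, there are $s\in P_i(t)$ and an $s$-successor
$y\in Y$ of~$w$. Let each $j\in D_i$ play $(s_j,0)$; together these moves are
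the interpretation of $s|_{D_i}\in O_i$. Let each remaining agent $j$ play the
signal~$s_j$. Since the diamond is not grand, at least one agent remains, so
the remaining numbers can be chosen to make the total sum~$y$. Thus
$y\in\out^w(e,O_i)\cap Y$.
\end{proof}

For the converse, each box must be given a single witness per state. This needs
an argument, because the witness may change during the approximation of a
fixpoint.

\begin{lemma}[Uniform witnesses]\label{lem:witness}
Let $\chi$ hold at a state $w_0$ of a CGSES. Then there are joint moves
$e^{w,i}\in A^w_{C_i}$, for all states $w$ and all boxes $i$, such that $\chi$
still holds at $w_0$ when each box $i$ is read as
\[
Y\mapsto\{w\mid\out^w(e^{w,i},O_i)\subseteq Y\}
\]
and the diamonds keep their meaning.
\end{lemma}
\begin{proof}
Form an LTS with labels $0,\dots,n$ by adding to $W$ a state $(w,i,e)$ for each
$w\in W$, each modality $i$, and each $e\in A^w_{C_i}$. This state is an
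$i$-successor of $w$, and its $0$-successors are the elements of
$\out^w(e,O_i)$. In $\chi$, replace each box $i$ with $\dia i[0]$ and each
diamond $i$ with $[i]\dia 0$. On $W$, this just restates the semantics. So the
resulting formula holds at $w_0$ by Lemma~\ref{lem:compare}, and Eloise has a
positional winning strategy by Theorem~\ref{thm:pos}.

For a box $i$, the label $i$ occurs in just one modality, namely $\dia i$.
Hence the strategy uses at most one $i$-transition out of each $w\in W$. Keep
this transition (an arbitrary one if none is used), call its target
$(w,i,e^{w,i})$, and delete the other $i$-transitions out of~$w$. Abelard's
options are unchanged, so the strategy still wins, and the formula still holds
at~$w_0$. On $W$, the operator $\dia i[0]$ now has the reading displayed above,
and the claim follows by Lemma~\ref{lem:compare}.
\end{proof}

\begin{lemma}[From games to transition systems]\label{lem:tolts}
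If $\chi$ is satisfiable, then $\chi^\flat$ is satisfiable in a finite serial
LTS.
\end{lemma}
\begin{proof}
Take a CGSES satisfying $\chi$, with witnesses $e^{w,i}$ as in
Lemma~\ref{lem:witness}. At a state $w$, a signal $a\in S_j$ \emph{prescribes}
the move $\iota^w_j(a)$ if $a\in N_j$, and the move $e^{w,i}_j$ if $a$ is a box
$i$ with $j\in C_i$. Other signals prescribe nothing. A tuple of moves
\emph{obeys} a tuple of signals if it contains the prescribed move wherever
there is one. Every tuple of signals is obeyed by some tuple of moves. So we
obtain a serial LTS with the same states and atoms by taking the $s$-successors
of $w$ to be the states $f^w(m)$ such that $m$ obeys~$s$.

By Lemma~\ref{lem:compare}, it suffices to show that if modality $i$, read as
in Lemma~\ref{lem:witness}, holds at $w$ for an argument $Y\subseteq W$, then
so does its translation.

\emph{Boxes.} If $m$ obeys $s\in P_i$, then $m|_{C_i}=e^{w,i}$ and
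$m|_{D_i}\in\iota^w[O_i]$. Hence $f^w(m)\in\out^w(e^{w,i},O_i)\subseteq Y$.

\emph{Diamonds.} Given $t\in S_{C_i}$, pick $e\in A^w_{C_i}$ obeying~$t$. By
assumption, there are $o\in O_i$ and $m\in A^w_\Sigma$ such that $m|_{C_i}=e$,
$m|_{D_i}=\iota^w(o)$, and $f^w(m)\in Y$. Then $m$ obeys the profile
$s=(t,o,*,\dots,*)\in P_i(t)$, so $w$ has an $s$-successor in~$Y$.
\end{proof}

\begin{theorem}[\cite{GSP21,HSP23}]\label{thm:main}
The satisfiability problem of the AMCDES is \ET-complete.
\end{theorem}
\begin{proof}
There are at most $(2|\chi|+1)^{|\Sigma|}$ profiles, a number polynomial
in~$|\chi|$. The translation of a modality contributes $O(|S_\Sigma|)$
subformulae, as all copies of its argument are identical. For the same reason,
$\chi^\flat$ is clean. So $\chi^\flat$ has polynomial size, and its dag can be
written down in polynomial time. The upper bound follows from
Lemmas~\ref{lem:togame} and~\ref{lem:tolts} and Theorem~\ref{thm:mu}.

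The lower bound is inherited from CTL, which has the finite model
property~\cite{EH85} and whose satisfiability problem is \ET-hard~\cite{FL79},
even with a single atom~\cite{RS18}. The edges $w\to f^w(m)$ turn a CGSES into
a finite serial Kripke structure, and each such structure arises in this way
(let one agent choose the successor). With $\Ag(O)=\emptyset$ and $O=\{()\}$,
the modalities $[\emptyset,O]$ and $[\Sigma,O]$ are the CTL operators
$\mathsf{AX}$ and $\mathsf{EX}$. The usual fixpoint encoding of CTL thus
provides a polynomial reduction.
\end{proof}

\section{Conclusions}

We have reduced satisfiability in the AMCDES to satisfiability in the modal
$\mu$-calculus. Strategy disjunction turns out to cause no extra work: it only
enlarges the sets $P_i(t)$. The reduction is explicit, so any reasoner for the
modal $\mu$-calculus can in principle serve as a reasoner for the AMCDES. Our
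argument concerns complexity only. It does not supply the tableau rules
of~\cite{HSP23} or the proof-theoretic results that follow from them.

The appendices treat a variable set of agents and disjunctive grand coalition
modalities separately. We make no claim about the combination of the two.

\appendix

\section{Appendix: Variable Sets of Agents}

The set of agents is fixed in~\cite{HSP23}, but one may also regard it as part
of the input, as has been done for ATL~\cite{WLWW06}.
Lemmas~\ref{lem:togame} and~\ref{lem:tolts} are unaffected, but there are now
exponentially many profiles. The remedy is to spell out profiles one signal at
a time.

\begin{theorem}
Satisfiability in the AMCDES remains in \ET{} when $\Sigma$ is part of the
input.
\end{theorem}
\begin{proof}
Order the agents, make the sets $S_j$ disjoint by tagging signals with their
agent, and take $L=\bigcup_jS_j$ as the set of labels. Tuples of signals are
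then words over~$L$. For a coalition $E=\{j_1<\dots<j_r\}$ and a product set
$X=\prod_{j\in E}X_j\subseteq S_E$, put
\[
[X]\psi=\bigwedge_{a_1\in X_{j_1}}[a_1]\ \cdots
\bigwedge_{a_r\in X_{j_r}}[a_r]\,\psi,
\]
and define $\dia X\psi$ dually. These operators quantify over the paths that
spell a word in~$X$, and each adds $O(|L|)$ subformulae.

For $o\in O_i$, let $X^{i,o}\subseteq S_\Sigma$ be the product set whose $j$-th
factor is $\{i\}$ for $j\in C_i$, is $\{o_j\}$ for $j\in D_i$, and is $S_j$
otherwise. Writing $X|_E$ for the product of the factors indexed by $E$, we
have
\[
P_i=\bigcup_{o\in O_i}X^{i,o},\qquad
P_i(t)=\{t\}\times\bigcup_{o\in O_i}X^{i,o}|_{\overline{C_i}}.
\]
Let $\mathcal C$ consist of $\emptyset$ and the coalitions $C_i$ of all
diamonds $i$, and define $\chi^\sharp$ by
\begin{align*}
[C_i,O_i]\,\psi&\ \mapsto\ \bigwedge_{o\in O_i}\ \bigwedge_{E\in\mathcal C}
  \big[X^{i,o}|_E\big]\big[X^{i,o}|_{\overline E}\big]\psi,\\
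\dia{C_i,O_i}\,\psi&\ \mapsto\ [S_{C_i}]\bigvee_{o\in O_i}
  \big\langle X^{i,o}|_{\overline{C_i}}\big\rangle\psi .
\end{align*}
This formula is clean, and it is computable as a dag in time polynomial in
$|\chi|+|\Sigma|$. It remains to show that $\chi^\sharp$ has a finite serial
model iff $\chi^\flat$ has one.

Given such a model of $\chi^\sharp$, declare $y$ to be an $s$-successor of $w$
if, for some $E\in\mathcal C$, there is a path from $w$ to $y$ that spells
$s|_E$ followed by $s|_{\overline E}$. The new LTS is serial. The two
translations of a box have the same reading. If the $\sharp$-translation of a
diamond $i$ holds at $w$ for an argument $Y$, then for each $t\in S_{C_i}$ we
can follow a path spelling~$t$, by seriality, and continue into $Y$ along a
word in some $X^{i,o}|_{\overline{C_i}}$. Taking $E=C_i$, we see that $w$ has
an $s$-successor in $Y$ for some $s\in P_i(t)$. By Lemma~\ref{lem:compare}, the
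new LTS is a model of~$\chi^\flat$.

Conversely, take such a model of $\chi^\flat$, with states~$W$. Form an LTS on
the pairs $(w,t)$ where $w\in W$ and $t\in S_E$ for some $E\subsetneq\Sigma$,
identifying $w$ with $(w,())$. For $a\in S_j$, the $a$-successors of $(w,t)$
are
\begin{itemize}
\item $(w,t)$ itself, if $j\in E$;
\item $(w,(t,a))$, if $j\notin E$ and $E\cup\{j\}\neq\Sigma$;
\item the $(t,a)$-successors of $w$ in the given model, otherwise.
\end{itemize}
This LTS is finite and serial. Starting from $w\in W$, a word that lists a
profile $s$ in any order leads exactly to the $s$-successors of~$w$. For a
diamond $i$, a word $t\in S_{C_i}$ leads exactly to $(w,t)$, as
$C_i\neq\Sigma$. So the two translations of each modality agree on~$W$, and
Lemma~\ref{lem:compare} shows that we have a model of~$\chi^\sharp$.
\end{proof}

\section{Appendix: Disjunction in Grand Coalition Modalities}

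We return to a fixed set of agents and drop the requirement that $|O|=1$ in
grand modalities. This extension is described as ongoing work
in~\cite{HSP23}, and we are not aware of a published treatment.
Lemma~\ref{lem:grand} no longer removes all grand diamonds. Instead, we let the
sum of the numbers select a whole table of outcomes, one for each profile.

\begin{theorem}
For fixed $\Sigma$, satisfiability remains in \ET{} when grand modalities may
carry arbitrary finite sets~$O$.
\end{theorem}
\begin{proof}
We keep the notation of Section~\ref{sec:sat}, but allow grand diamonds
in~$\chi$. The labels are the profiles and one further label~$\tau$. Define
$\chi^\natural$ by
\[
[C_i,O_i]\,\psi\ \mapsto\ [\tau]\bigwedge_{s\in P_i}[s]\psi,
\qquad\qquad
\dia{C_i,O_i}\,\psi\ \mapsto\
\bigwedge_{t\in S_{C_i}}Q_i\bigvee_{s\in P_i(t)}[s]\psi,
\]
where $Q_i$ is $[\tau]$ if $i$ is grand, and $\dia\tau$ otherwise. This formula
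is clean and of polynomial size. We show that it has a finite serial model iff
$\chi$ is satisfiable. In both directions we apply Lemma~\ref{lem:compare},
considering a modality $i$ at a state $w$ for an argument~$Y$.

Given such a model, define moves and their interpretation as in
Lemma~\ref{lem:togame}. Let $z^w(u)$ be $\sum_ju_j$ if this is a
$\tau$-successor of $w$, and some fixed $\tau$-successor of $w$ otherwise. Let
$f^w(s,u)$ be some $s$-successor of $z^w(u)$. A box $i$ is again witnessed by
the moves $(i,0)$. For a diamond $i$, let $C_i$ play a joint move with
signals~$t$.
\begin{itemize}
\item If $i$ is not grand, the translation provides a $\tau$-successor $z$ of
  $w$ and a profile $s\in P_i(t)$ such that all $s$-successors of $z$ are
  in~$Y$. The other agents realize the profile $s$ and the sum $z$ as in
  Lemma~\ref{lem:togame}, so the outcome is in~$Y$.
\item If $i$ is grand, then $z=z^w(u)$ is already determined by the move
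  of~$C_i$, since explicit moves carry the number~$0$. The translation provides
  $s\in P_i(t)$ such that all $s$-successors of this $z$ are in~$Y$, and $D_i$
  plays the interpretation of~$s|_{D_i}$.
\end{itemize}

Conversely, take a CGSES satisfying $\chi$, with witnesses as in
Lemma~\ref{lem:witness}, whose proof applies to arbitrary modalities. For
$m\in A^w_\Sigma$, let $m[s]$ result from overwriting $m$ with the moves that
$s$ prescribes at~$w$. Add to $W$ a state $(w,m)$ for each $w\in W$ and
$m\in A^w_\Sigma$. Make it a $\tau$-successor of $w$, and give it the single
$s$-successor $f^w(m[s])$ for each profile~$s$. Add loops for all missing
labels to make the LTS serial. Boxes are handled as in Lemma~\ref{lem:tolts},
since $m[s]$ obeys~$s$. For a diamond $i$, let $t\in S_{C_i}$.
\begin{itemize}
\item If $i$ is not grand, the proof of Lemma~\ref{lem:tolts} yields
  $s\in P_i(t)$ and $m$ obeying $s$ such that $f^w(m)\in Y$. Since $m[s]=m$,
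  the state $(w,m)$ is the required $\tau$-successor.
\item If $i$ is grand, consider any $\tau$-successor $(w,m)$ of~$w$. Let $e$ be
  $m|_{C_i}$, overwritten with the moves that $t$ prescribes. There is
  $o\in O_i$ such that $f^w(e,\iota^w(o))\in Y$. The profile
  $s=(t,o)\in P_i(t)$ satisfies $m[s]=(e,\iota^w(o))$, so the $s$-successor of
  $(w,m)$ is in~$Y$.\qedhere
\end{itemize}
\end{proof}

\end{document}
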